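\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}
\title{Uncountably many random-cluster measures for closed boundary conditions on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the random-cluster model on a regular tree, with a boundary condition given by an equivalence relation on the rays. Grimmett and Janson proved uniqueness of the infinite-volume measure for edge weight $p$ close to $1$ when the relation is open, and asked whether this extends to closed relations. We show that it does not, for any cluster weight $q>1$. We construct one closed relation which admits a continuum of mutually singular random-cluster measures for all $q>1$ and all $p<1$ at which the wired model percolates. For the remaining values of $p$, every closed relation has a unique measure. The result includes the range $1<q<2$, where the transition of the wired model is continuous. For large $p$, non-uniqueness already occurs for a relation whose classes contain at most two rays.
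\end{abstract}
\textbf{MSC2020 subject classifications:} 60K35 (primary); 82B20, 82B26 (secondary)

\tableofcontents

\section{Introduction}

\subsubsection*{Random-cluster models on trees}

The random-cluster model of Fortuin and Kasteleyn \cite{FK} is bond percolation with edge weight $p$, reweighted by a factor $q$ for each open cluster. For its general theory and its relation to the Ising and Potts models, see \cite{Gr}. On a finite tree the model is a product measure. On an infinite tree, dependence arises once clusters are allowed to join at infinity.

H\"aggstr\"om \cite{Ha} studied the \textit{wired} model on a regular tree, in which all infinite clusters count as one. He found its percolation threshold, showed that for $q>2$ there is an interval of values of $p$ with several infinite-volume measures, and conjectured uniqueness above this interval. Jonasson \cite{Jo} proved uniqueness for $p$ close to $1$. For a proof of the conjecture see Blanca, Gheissari, Park and Zhang \cite{BGPZ}, and for the wired model with $q<1$ see Park \cite{Pa}.

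Grimmett and Janson \cite{GJ} introduced general boundary conditions. Such a condition is an equivalence relation $\sim$ on the compact space $\cR$ of rays, and it joins two clusters when they contain equivalent rays. They extended Jonasson's theorem to all relations which are open in $\cR^2$. In \cite[Section 6]{GJ} they posed the problem of deciding whether uniqueness for large $p$ holds for arbitrary \textit{closed} relations, which is the class that arises from finite-volume limits. General boundary conditions were studied further by Finch \cite{Fi}. In finite volume, boundary conditions with many classes are known to cause slow mixing of the random-cluster dynamics \cite{BCSV}.

\subsubsection*{Main new result: Non-uniqueness in the whole percolating phase}

We answer the question of Grimmett and Janson in the negative, for every $q>1$. Theorem \ref{main} provides a closed relation, depending only on the degree of the tree, with a family $(\phi_A)_{A\subset\N}$ of mutually singular random-cluster measures whenever the wired model percolates and $p<1$. The set $A$ specifies which members of a sequence of disjoint subtrees are in an ordered state. When the wired model does not percolate, all closed relations have a unique measure. So the theorem determines exactly those $(p,q)$ with $q>1$ at which uniqueness holds for all closed relations.

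The range $1<q<2$ is the delicate one. Near criticality, the recursion for the wired tree has a quadratic term proportional to $q-2$, and H\"aggstr\"om's interval of non-uniqueness comes from this term being positive. We use the boundary condition to put detours around some edges. Each detour contains smaller copies of the whole construction, and it adds a positive quadratic term. We tune the detours so that the total is negative for percolation and positive for the given $q>1$.

The resulting networks are hierarchical lattices in the sense of Berker and Ostlund \cite{BO}. Fixed points of their recursion define consistent families of finite-volume measures, as in the work of Zachary \cite{Za} and H\"aggstr\"om \cite{Ha}. Since the specification is not quasilocal, we must also prove that the connections predicted by a fixed point are realized by open rays.

\subsubsection*{Pairings of rays and the existence problem}

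Large equivalence classes are not needed for non-uniqueness. Theorem \ref{pairs} gives the same conclusion, for large $p$, for a closed relation which only pairs rays. On the way we show that random-cluster measures exist for all $q\geq1$ without any continuity of the specification, and that existence can fail for $q<1$.

Section \ref{sec:def} fixes the setting and Section \ref{sec:main} states the results. Section \ref{sec:ex} treats existence. The two theorems are proved in Section \ref{sec:proofs}.

\section{Definitions}\label{sec:def}

\subsection{Rays and boundary conditions}

Let $m\geq2$, and let $T=(V,E)$ be the tree in which every vertex has degree $m+1$, with a distinguished root. The \textit{level} of a vertex is its distance from the root. Each vertex $v$ other than the root forms, with its descendants, a subtree $T_v$. It is a copy of the rooted tree $T_*$ in which every vertex has $m$ children. All definitions in this section apply to $T_*$ as well.

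A \textit{ray} is an infinite self-avoiding path from the root. The set $\cR$ of rays is compact in the topology in which two rays are close if they share a long initial segment. A \textit{boundary condition} is an equivalence relation $\sim$ on $\cR$. It is \textit{closed} if it is a closed subset of $\cR^2$. The \textit{wired} boundary condition has a single class.

Let $\Omega=\{0,1\}^E$. An edge $e$ is \textit{open} in $\omega\in\Omega$ if $\omega_e=1$. A ray is \textit{open} if all but finitely many of its edges are open. We write $\preceq$ for stochastic domination of probability measures on $\Omega$. This order is preserved under weak limits. By Strassen's coupling theorem, it implies the ordering of the expectations of all bounded increasing Borel functions.

\subsection{Connection rules}

Given $\sim$ and $\omega$, consider the graph whose vertices are the elements of $V$ and the classes of $\sim$. Its edges are the open edges of $T$, together with an edge from $v$ to the class of $\rho$ whenever the ray $\rho$ contains $v$ and is open from $v$ on. We write $u\leftrightarrow v$ if a finite path in this graph joins $u$ to $v$, and call $\leftrightarrow$ the \textit{chain rule}.

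We write $u\Leftrightarrow v$ if, for every finite $\Lambda\subset E$, we have $u\leftrightarrow v$ in the configuration which equals $\omega$ on $\Lambda$ and is open off $\Lambda$. We call $\Leftrightarrow$ the \textit{closure rule}.

\begin{defn}
A \emph{connection rule} for $\sim$ assigns to each $\omega\in\Omega$ an equivalence relation $\approx$ on $V$ such that:
\begin{enumerate}[(i)]
\item the events $\{u\approx v\}$ are increasing and Borel;
\item opening an edge merges the classes of its endpoints and changes no other class;
\item $u\leftrightarrow v$ implies $u\approx v$, and $u\approx v$ implies $u\Leftrightarrow v$.
\end{enumerate}
\end{defn}

If $\sim$ is closed, then $\leftrightarrow$ and $\Leftrightarrow$ are connection rules. Indeed, the event that two given vertices lie on equivalent rays which are open from these vertices on is closed, by compactness. This gives measurability. Property (ii) is clear for $\leftrightarrow$ and passes to decreasing intersections.

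\begin{rk}{\rm ({\em Choice of rule}) In \cite{GJ}, vertices are joined through pairs of equivalent open rays. For the finite-volume kernels to be consistent, such junctions must be concatenated through intermediate clusters. The chain rule is the smallest rule which does this. The closure rule also admits limits of longer and longer chains. Our non-uniqueness results hold for every connection rule, so they do not depend on this choice.}
\end{rk}

\subsection{Specifications and random-cluster measures}

Throughout, $0<p<1$, $q>0$ and
\[
\pi:=\frac{p}{p+q(1-p)}.
\]
We denote by $P_\pi$ the product measure with density $\pi$.

Fix a connection rule. For finite $\Lambda\subset E$, let $k_\Lambda(\omega)$ be the number of classes of $\approx$ which contain an endpoint of an edge in $\Lambda$. For $\xi\in\Omega$, let $\gamma_\Lambda(\cdot\mid\xi)$ be the probability measure on the configurations which equal $\xi$ off $\Lambda$, with weights proportional to
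\[
q^{k_\Lambda(\omega)}\prod_{e\in\Lambda}p^{\omega_e}(1-p)^{1-\omega_e}.
\]
By property (ii), the conditional probability that $e\in\Lambda$ is open, given all other edges, is $p$ if the endpoints of $e$ are related when $e$ is closed, and $\pi$ otherwise. These probabilities determine $\gamma_\Lambda$. In particular $\gamma_\Delta\gamma_\Lambda=\gamma_\Delta$ for $\Lambda\subset\Delta$.

\begin{defn}
A probability measure $\phi$ on $\Omega$ is a \emph{random-cluster measure} if $\phi\gamma_\Lambda=\phi$ for all finite $\Lambda\subset E$.
\end{defn}

It suffices to check this along an \textit{exhaustion}, that is, a sequence of finite sets $\Lambda_n\uparrow E$.

The measure $\gamma_\Lambda(\cdot\mid\xi)$ is the ordinary random-cluster measure of a finite graph. This graph arises from $\Lambda$ by identifying the vertices which are related in $\xi$ when all edges of $\Lambda$ are closed. We use two standard facts on finite graphs, see \cite[Chapters 3 and 4]{Gr}. First, the measure factorizes at cut vertices, and it equals $P_\pi$ on a forest. Second, for $q\geq1$ it increases stochastically when vertices are identified. Hence for $q\geq1$ the kernels $\gamma_\Lambda$ preserve $\preceq$.

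\section{Main result}\label{sec:main}

\subsection{Non-uniqueness for closed boundary conditions}

For $s,t\in[0,1]$ define $s\oplus t$ by
\begin{equation}\label{oplus}
1-s\oplus t=\frac{(1-s)(1-t)}{1+(q-1)st}.
\end{equation}
This is the parallel law of the model, see Section \ref{sec:templates}. It is associative and increasing in each argument. We write $t^{\oplus m}$ for the $m$-fold sum of $t$. The wired model percolates exactly when the equation
\begin{equation}\label{wired}
w=(\pi w)^{\oplus m}
\end{equation}
has a solution in $(0,1)$, see \cite{Ha}. We shall only use the equation itself.

\begin{thm}\label{main}
For each $m\geq2$ there is a closed boundary condition $\sim_*$ on $T$ such that the following holds for all $q>1$ and $0<p<1$.
\begin{enumerate}[(i)]
\item If \eqref{wired} has a solution in $(0,1)$, then every connection rule for $\sim_*$ admits a family $(\phi_A)_{A\subset\N}$ of mutually singular random-cluster measures.
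\item If \eqref{wired} has no solution in $(0,1)$, then $P_\pi$ is the only random-cluster measure, for every boundary condition and every connection rule.
\end{enumerate}
\end{thm}

The right-hand side of \eqref{wired} has slope $m\pi$ at $0$ and is smaller than $1$ at $1$. So (i) applies whenever $m\pi>1$, that is, for all
\[
\frac{q}{m+q-1}<p<1.
\]
Thus the uniqueness theorem of \cite{GJ} does not extend to closed relations, even if the threshold for $p$ is allowed to depend on the relation. Part (ii) is the usual comparison with the wired model. We include it because it shows that (i) is optimal.

\begin{thm}\label{pairs}
For each $m\geq2$ there is a closed boundary condition on $T$, all of whose classes have at most two elements, such that the following holds whenever $m\pi^2>1$.
\begin{enumerate}[(i)]
\item If $q>1$, then every connection rule admits a family $(\phi_A)_{A\subset\N}$ of mutually singular random-cluster measures.
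\item If $q<1$, then the closure rule admits no random-cluster measure.
\end{enumerate}
\end{thm}

For $q=1$ the only random-cluster measure is $P_p$. We make no claim about other connection rules in Theorem \ref{pairs} (ii).

\subsection{Explicit thresholds}

\begin{ex}{\rm ({\em Cluster weights $1<q\leq2$}) Here $s\oplus t<s+t$ for $s,t>0$, so \eqref{wired} has no positive solution if $m\pi\leq1$. Uniqueness for all closed boundary conditions therefore holds if and only if $p\leq q/(m+q-1)$.}
\end{ex}

\begin{ex}{\rm ({\em Binary tree, $q>2$}) For $m=2$ and $u=\pi w>0$, equation \eqref{wired} reads
\[
(q-1)u^2-\pi(q-2)u+1-2\pi=0.
\]
The left-hand side is positive at $u=\pi$ and has its minimum in $(0,\pi)$. So there is a root in $(0,\pi)$ exactly when the discriminant is non-negative. Uniqueness for all closed boundary conditions holds if and only if
\[
p<\frac{2\sqrt{q-1}}{1+2\sqrt{q-1}}.
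\]}
\end{ex}

\section{Existence of random-cluster measures}\label{sec:ex}

The kernels $\gamma_\Lambda$ are in general discontinuous, so a weak limit of finite-volume measures need not be a random-cluster measure. For $q\geq1$, an order-theoretic argument of Bourbaki--Witt type replaces continuity.

\begin{pro}\label{sub}
Let $q\geq1$. Fix a connection rule and an exhaustion $(\Lambda_n)$, and set $\gamma_n:=\gamma_{\Lambda_n}$. Let $\mathcal C$ be a weakly closed set of probability measures with $\mathcal C\gamma_n\subset\mathcal C$ for all $n$. If $\nu\in\mathcal C$ satisfies $\nu\preceq\nu\gamma_n$ for all $n$, then $\mathcal C$ contains a random-cluster measure $\phi\succeq\nu$.
\end{pro}

\begin{proof}
Let $\mathcal S$ be the set of all $\eta\in\mathcal C$ with $\eta\preceq\eta\gamma_n$ for all $n$. Suppose that $\eta_k\in\mathcal C$ is an increasing sequence and that, for each $n$, we have $\eta_k\preceq\eta_k\gamma_n$ for all large $k$. The sequence has a weak limit $\eta$, and $\eta_k\preceq\eta_k\gamma_n\preceq\eta\gamma_n$ for large $k$. Letting $k\to\infty$ gives $\eta\in\mathcal S$.

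Enumerate the edges and set $I(\eta):=\sum_i2^{-i}\eta(e_i\text{ is open})$. This functional is strictly increasing with respect to $\preceq$. Start from $\eta_0=\nu$. Choose $\eta_{k+1}\succeq\eta_k$ in $\mathcal S$ such that $I(\eta_{k+1})$ is within $2^{-k}$ of the supremum of $I$ over $\{\eta\in\mathcal S:\eta\succeq\eta_k\}$. The limit $\phi$ of this sequence is a maximal element of $\mathcal S$.

We have $\phi\preceq\phi\gamma_k\preceq\phi\gamma_{k+1}\gamma_k=\phi\gamma_{k+1}$, and $\phi\gamma_k$ is invariant under $\gamma_n$ for $k\geq n$. By the first paragraph, the limit of $\phi\gamma_k$ lies in $\mathcal S$. By maximality it equals $\phi$. Hence $\phi\gamma_k=\phi$ for all $k$.
\end{proof}

Taking $\nu=P_\pi$ and letting $\mathcal C$ consist of all probability measures, we obtain:

\begin{cor}
For $q\geq1$, every connection rule for every boundary condition admits a random-cluster measure.
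\end{cor}

\section{Proofs of Theorems \ref{main} and \ref{pairs}}\label{sec:proofs}

\subsection{Two-terminal networks and templates}\label{sec:templates}

We recall the series and parallel laws, see \cite[Chapter 3]{Gr} and \cite{So}. On a finite graph with edge weights $v_e\geq0$, the random-cluster measure is proportional to $q^{k(\omega)}\prod_e v_e^{\omega_e}$, where $k(\omega)$ counts clusters. The \textit{transmissivity} of an edge of weight $v$ is $v/(v+q)$. Edges of the tree have weight $p/(1-p)$ and transmissivity $\pi$.

Consider a network with two terminals. Weight its configurations as above, but count only the clusters which contain no terminal. Its \textit{effective weight} is the total weight of the configurations which connect the terminals, divided by the total weight of the others. Factoring the weights gives the following rule.
\begin{enumerate}
\item[(R)] Replace an edge of a finite graph by a network whose effective weight is the weight of that edge. Call the edge open if the network connects its terminals. Then the law of the original edges is unchanged. Given their states, the network has its own weights, conditioned on connecting or not connecting its terminals.
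\end{enumerate}
Transmissivities multiply in series. In parallel the numbers $1+v$ multiply, which gives \eqref{oplus}.

A \textit{template} consists of a finite rooted tree with at most $m$ children per vertex, finitely many extra vertices called \textit{ghosts}, and extra edges called \textit{slots}. Each slot joins a leaf to a ghost, and no two slots share a leaf. A slot is either \textit{variable} or \textit{wired}. The terminals are the root and a distinguished \textit{main ghost}.

To \textit{insert} a template into a slot, we delete the slot and attach a fresh copy of the template, with its root at the leaf and its main ghost at the ghost of the slot. We write $G\circ G'$ for the result of inserting $G'$ into all variable slots of $G$.

From now until the end of Section \ref{sec:bistable}, let $q>1$ and fix a solution $w\in(0,1)$ of \eqref{wired}. Give tree edges, wired slots and variable slots the transmissivities $\pi$, $w$ and $t$. Let $f_{G,r}(t)$ be the resulting transmissivity of $G$ for cluster weight $r>0$. Here $\pi$ and $w$ are kept fixed when $r$ varies. In particular, $f_{G,1}(t)$ is the probability that the terminals are connected in independent percolation with probabilities $\pi,w,t$. We have $f_{G\circ G',r}=f_{G,r}\circ f_{G',r}$.

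We also need to measure how robust a connection is. Let $0<t<1$. Sample $G$ with cluster weight $q$, conditioned on connecting its terminals, and then retain each open variable slot independently with probability $y$. Let $H_{G,t}(y)$ be the probability that the terminals are still connected. We say that $G$ has \textit{gain} $\Gamma$ at $t$ if
\begin{equation}\label{gain}
\frac1{H_{G,t}(y)}-1\leq\frac1\Gamma\Bigl(\frac1y-1\Bigr)\qquad\forall y\in(0,1].
\end{equation}
By (R), $H_{G\circ G',t}=H_{G,t'}\circ H_{G',t}$ with $t'=f_{G',q}(t)$. So gains multiply under composition.

Our templates are composed of three pieces. Set $\mu:=m\pi$.
\begin{itemize}
\item The \textit{stem} $S$ is a root with one child, which is joined to the main ghost by a variable slot. It has transmissivity $\pi t$ and gain $1$.
\item The \textit{fan} $F$ is a root with $m$ children, each joined to the main ghost by a variable slot. It has transmissivity $(\mu t/m)^{\oplus m}$.
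\item A \textit{bypass} $B$ has a root $x$, a child $x'$ of $x$, and a child $x''$ of $x'$ which is joined to the main ghost by a variable slot. It has one further ghost $g$. A second child of $x$ is joined to $g$ by a wired slot. A second child of $x'$ is the root of a tree with $M$ leaves, all at depth $k$, and these are joined to $g$ by variable slots. Here $k\geq1$ and $1\leq M\leq m^k$.
\end{itemize}
In a bypass, the network which leads from $x$ to $x'$ through $g$ is the \textit{detour}. If $s(t)$ is its transmissivity, then $B$ has transmissivity $\pi t\,(\pi\oplus s(t))$. The series and parallel laws give, for every cluster weight,
\[
s(t)=bt+O(t^2),\qquad b:=Mw\pi^{k+2}.
\]
We call $\beta:=(1-\pi)b/\pi$ the \textit{strength} of the bypass. If $\mu>1$, the possible strengths are dense in $(0,\infty)$, because $\pi^k\to0$ and $m^k\pi^k\to\infty$.

All these networks are series-parallel. Their transmissivities are therefore continuous and increasing in the transmissivity of each slot, for every cluster weight.

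\subsection{A template with a non-trivial fixed point}\label{sec:fixed}

\begin{pro}\label{template}
Let $q>1$ and $\mu>1$. There are a template $G$, composed of stems, fans and bypasses, and a number $t_*\in(0,1)$ such that:
\begin{enumerate}[(a)]
\item $f_{G,1}(z)<z$ for all $z\in(0,1]$;
\item $f_{G,q}(t_*)=t_*$;
\item $G$ has a gain $\Gamma>1$ at $t_*$.
\end{enumerate}
\end{pro}

Choose $\ell\geq1$ such that $\lambda:=\pi^2\mu^\ell\geq1$, and set
\[
a:=\frac{m-1}{2m}\sum_{j=1}^{\ell}\pi^2\mu^j.
\]
Let $K:=F^\ell\circ B$, where $B$ is a bypass of strength $\beta$ and powers denote repeated composition. The estimates we need for $K$ are collected in the next lemma, which is proved in Section \ref{sec:lemma}.

\begin{lemma}\label{block}
\begin{enumerate}[(i)]
\item For every $r>0$, as $t\downarrow0$,
\[
\frac{\lambda}{f_{K,r}(t)}=\frac1t-c_r+O(t),\qquad c_r:=(1+(r-1)\pi)\beta-(2-r)a.
\]
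\item If $r\leq1$ and $\beta\leq(2-r)a$, then $f_{K,r}(t)\leq\lambda t$ for all $t\in[0,1]$.
\item As $t\downarrow0$, the template $K$ has gain $1+(qa-\beta)t+O(t^2)$ at $t$.
\end{enumerate}
\end{lemma}

The slope $\lambda$ of $K$ at $0$ need not be close to $1$. We therefore stack many copies of $K$ and keep the accumulated slope bounded by adding stems. Set $\kappa_0:=1$. For $i\geq1$ let $j_i\geq0$ be the smallest integer with $\kappa_i:=\pi^{j_i}\lambda\kappa_{i-1}<1$. By induction, $\pi\leq\kappa_i<1$ for $i\geq1$. For $N\geq1$ define
\begin{equation}\label{stack}
G:=(S^{j_N}\circ K)\circ\dots\circ(S^{j_1}\circ K).
\end{equation}
For a given cluster weight $r$ and $t_0\in[0,1]$, set $t_i:=\pi^{j_i}f_{K,r}(t_{i-1})$, so that $f_{G,r}(t_0)=t_N$.

\begin{lemma}\label{stacking}
\begin{enumerate}[(i)]
\item If $f_{K,r}(t)\leq\lambda t$ on $[0,1]$, then $f_{G,r}(t)\leq\kappa_Nt$ on $[0,1]$.
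\item If $c_r>0$ and $0<\delta<1$, then for all large $N$ the function $f_{G,r}$ has a fixed point $t_0>0$ with $t_0,\dots,t_N\leq\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows by induction on $N$. For (ii), we decrease $\delta$ so that $\lambda/f_{K,r}(t)\leq1/t-c_r/2$ on $(0,\delta]$. The numbers $x_i:=\kappa_i/t_i$ satisfy
\begin{equation}\label{drift}
x_i=\frac{\kappa_{i-1}\lambda}{f_{K,r}(t_{i-1})}\leq x_{i-1}-\frac{\pi c_r}2\qquad\text{whenever }0<t_{i-1}\leq\delta.
\end{equation}
The function $t_0\mapsto\max_{0\leq i\leq N}t_i/\kappa_i$ is continuous and increasing. It vanishes at $0$ and is at least $\delta$ at $\delta$. Let $\tau$ be a point at which it equals $\delta$. For $t_0\leq\tau$, all $t_i$ are at most $\delta$.

For $t_0=\tau$, inequality \eqref{drift} shows that the maximum is attained at $i=N$. Thus $x_N=1/\delta$ and $x_0\geq1/\delta+N\pi c_r/2$, and
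\[
\frac{f_{G,r}(\tau)}{\tau}=\kappa_N\frac{x_0}{x_N}\geq\pi\Bigl(1+\frac{N\pi c_r\delta}2\Bigr).
\]
This exceeds $1$ for large $N$. Since $f_{G,r}'(0)=\kappa_N<1$, there is a fixed point in $(0,\tau)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{template}]
Since $q>1$, we can choose the bypass such that
\[
(2-q)a<\beta<a.
\]
Then $c_q>0$ and $qa-\beta>0$. By Lemma \ref{block} (iii), there is $\delta\in(0,1)$ such that $K$ has a gain larger than $1$ at every $t\in(0,\delta]$. Lemma \ref{stacking} (ii) with $r=q$ gives $G$ and $t_*$ satisfying (b). All intermediate values $t_i$ lie in $(0,\delta]$ and gains multiply, so (c) holds. Finally, Lemma \ref{block} (ii) and Lemma \ref{stacking} (i) with $r=1$ give (a).
\end{proof}

\subsection{Proof of Lemma \ref{block}}\label{sec:lemma}

For $0<x\leq1$ set
\[
\psi(x):=1-(1-x)^m,\qquad h(x):=\frac1{\psi(x)}-\frac1{mx}.
\]
The arithmetic-geometric mean inequality gives
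\[
\psi(x)=x\sum_{i=0}^{m-1}(1-x)^i\geq mx(1-x)^{(m-1)/2},
\]
which is equivalent to $h'(x)\geq0$. So $h$ is non-decreasing, and $h(x)=\frac{m-1}{2m}+O(x)$.

\medskip\noindent\textit{Transmissivities.} Let the cluster weight be $r$. A branch of the fan has transmissivity $u=\mu t/m$ and effective weight $v=ru/(1-u)$. Put $P:=v/(1+v)$, so that $1/u=r/P-(r-1)$. Connecting $m$ branches in parallel replaces $P$ by $\psi(P)$. Hence
\begin{equation}\label{fan}
\frac1{f_{F,r}(t)}=\frac1{\mu t}+rh(P)-(r-1)\frac{m-1}m\geq\frac1{\mu t}+(2-r)\frac{m-1}{2m},
\end{equation}
and the two sides of the inequality differ by $O(t)$. Apply \eqref{fan} to the $\ell$ fans of $K$, counted from the inside. Multiply the $j$-th inequality by $\pi^2\mu^j$ and sum over $j$. This gives
\begin{equation}\label{fans}
\frac\lambda{f_{K,r}(t)}\geq\frac{\pi^2}{f_{B,r}(t)}+(2-r)a,
\end{equation}
again with equality up to $O(t)$.

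By \eqref{oplus} with $r$ in place of $q$, we have $\pi\oplus s=\pi+(1-\pi)(1+(r-1)\pi)s+O(s^2)$. Therefore
\[
\frac{\pi^2}{f_{B,r}(t)}=\frac1t\cdot\frac{\pi}{\pi\oplus s(t)}=\frac1t-(1+(r-1)\pi)\beta+O(t),
\]
which proves (i).

If $r\leq1$, then $s\oplus s'\leq s+s'-ss'$. Hence $s(t)\leq bt$ and $\pi\oplus s(t)\leq\pi(1+\beta t)$ for all $t\in[0,1]$. It follows that
\[
\frac{\pi^2}{f_{B,r}(t)}\geq\frac1{t(1+\beta t)}\geq\frac1t-\beta.
\]
Together with \eqref{fans}, this proves (ii).

\medskip\noindent\textit{Gains.} Now let $r=q$. Given that the fan connects its terminals, the number of connecting branches is binomial with parameters $m$ and $P$, conditioned to be positive. So $H_{F,t}(y)=\psi(Py)/\psi(P)$. Since $h(Py)\leq h(P)$,
\[
\frac1{H_{F,t}(y)}-1=\psi(P)\Bigl(\frac1{\psi(Py)}-\frac1{\psi(P)}\Bigr)\leq\frac{\psi(P)}{mP}\Bigl(\frac1y-1\Bigr).
\]
Thus the fan has gain $mP/\psi(P)=1+q\frac{m-1}{2m}\mu t+O(t^2)$.

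Next, condition the bypass on connecting its terminals, and let $\epsilon$ be the probability that the edge $xx'$ is closed. If $v_1$ is the weight of this edge and $v_2$ is the effective weight of the detour, then
\[
\epsilon=\frac{v_2}{v_1+v_2+v_1v_2}=\beta t+O(t^2).
\]
If $xx'$ is closed, the detour contains an open route with exactly one variable slot. Hence $H_{B,t}(y)\geq y(1-\epsilon+\epsilon y)$, and
\[
\frac1{H_{B,t}(y)}-1\leq\frac{1+\epsilon y}{1-\epsilon+\epsilon y}\Bigl(\frac1y-1\Bigr)\leq\frac1{1-\epsilon}\Bigl(\frac1y-1\Bigr).
\]
Thus the bypass has gain $1-\epsilon$. In $K$, the slots of the $j$-th fan have transmissivity $\pi^2\mu^{j-1}t+O(t^2)$. Multiplying the gains proves (iii). \qed

\subsection{From fixed points to bistable boundary conditions}\label{sec:bistable}

\begin{defn}
A closed boundary condition on $T_*$ is \emph{bistable} at $(p,q)$ if there are probability measures $\nu^-,\nu^+$, an increasing tail event $\cL$ and an exhaustion $(\Lambda_n)$ such that:
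\begin{enumerate}
\item[(B1)] $\nu^-$ is a random-cluster measure for the chain rule, the chain and closure rules agree $\nu^-$-a.s., and $\nu^-(\cL)=0$;
\item[(B2)] $\nu^+(\cL)>0$, and for each $n$ the conditional law of $\nu^+$ on $\Lambda_n$, given the configuration $\xi$ off $\Lambda_n$, is a.s.\ dominated by the kernel $\gamma_{\Lambda_n}(\cdot\mid\xi)$ of the chain rule.
\end{enumerate}
\end{defn}

Conditioning $\nu^+$ on the tail event $\cL$ preserves (B2). So we may always assume $\nu^+(\cL)=1$.

\medskip\noindent\textit{The boundary condition of a template.} Let $G$ be of the form \eqref{stack}. Let $\cG_0$ be a single variable slot from a root to a ghost $g_0$. Obtain $\cG_{n+1}$ from $\cG_n$ by inserting $G$ into every variable slot, and a fan with wired slots into every wired slot. The trees of the graphs $\cG_n$ increase to an infinite tree, which we embed in $T_*$.

A ray is \textit{attached} to a ghost $g$ if, for all large $n$, it contains the leaf of a slot of $\cG_n$ which ends at $g$. A ray is attached to at most one ghost. Write $\rho\sim_G\rho'$ if $\rho=\rho'$ or both rays are attached to the same ghost.

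This relation is closed. Indeed, if $g$ is present in $\cG_n$, then every slot of $\cG_{n+1}$ ending at $g$ descends from a slot of $\cG_n$ ending at $g$. So the rays attached to $g$ form a closed set. Moreover, each $\cG_n$ has finitely many ghosts, and the rays attached to a ghost which is not in $\cG_n$ agree up to level $n$. Therefore, if pairs of equivalent rays converge to a pair of distinct rays, infinitely many of the pairs are attached to the same ghost, and so is the limit.

The edges of $T_*$ which belong to no $\cG_n$ form pendant subtrees whose rays have trivial classes. Such edges are bridges under every connection rule. We give them independent states of density $\pi$ and ignore them below. With this convention, the sets $\Lambda_n$ of tree edges of $\cG_n$ form an exhaustion.

\begin{pro}\label{bistable}
Let $q>1$ and suppose that \eqref{wired} has a solution $w\in(0,1)$. If $m\pi>1$, then $\sim_G$ is bistable for the template $G$ of Proposition \ref{template}. If $m\pi\leq1$, then the wired boundary condition on $T_*$ is bistable.
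\end{pro}

\begin{proof}
Suppose first that $m\pi>1$.

\medskip\noindent\textit{Step 1: Labelled configurations.} Let $t\in\{0,t_*\}$. Consider the random-cluster measure on $\cG_n$ in which variable slots have transmissivity $t$ and wired slots have transmissivity $w$. Since $f_{G,q}(t)=t$ and $w$ solves \eqref{wired}, rule (R) shows that these measures are consistent. Kolmogorov's theorem gives a joint law of all tree edges and of a \textit{label}, open or closed, for every slot of every $\cG_n$. Let $\nu_t$ be the law of the tree edges.

Given the states of all edges and slots of $\cG_n$, the configurations below the slots of $\cG_n$ are independent. Their laws depend only on the types and labels of these slots. Consequently:
\begin{enumerate}
\item[(M)] Given the labels of the slots of $\cG_n$ and everything below them, the law on $\Lambda_n$ is the random-cluster measure in which the leaves of open slots with a common ghost are identified.
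\end{enumerate}

Call a slot \textit{realized} if the chain rule joins its leaf to the class of its ghost, using only edges below the leaf. Call it \textit{crossed} if, for every large $N$, the part of $\cG_N$ descending from the slot connects its two ends when all slots of $\cG_N$ are declared open. These events decrease in $N$. So a slot is crossed exactly when its inserted template connects the terminals through open edges and crossed slots.

Close all edges of $\Lambda_n$. Then the leaves of realized slots of $\cG_n$ with a common ghost are related by $\leftrightarrow$. Conversely, two distinct tree vertices of $\cG_n$ can be related by $\Leftrightarrow$ only if they are leaves of crossed slots with a common ghost. This is because the networks descending from different slots meet only at the ghosts of $\cG_n$.

\medskip\noindent\textit{Step 2: Wired slots.} The leaf of an open wired slot has an open edge to the leaf of another open wired slot. So open wired slots are realized and crossed.

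Below a closed wired slot, every open edge leads to a closed wired slot. The $m$ edges are open independently with probability $\pi(1-w)/(1-\pi w)$. Since $q>1$, equations \eqref{oplus} and \eqref{wired} give
\[
w\geq1-(1-\pi w)^m>m\pi w(1-\pi w)^{m-1}.
\]
Hence the open cluster below a closed wired slot is a Galton--Watson tree with mean offspring
\[
\frac{m\pi(1-w)}{1-\pi w}\leq m\pi(1-\pi w)^{m-1}<1.
\]
It is a.s.\ finite, so closed wired slots are not crossed.

\medskip\noindent\textit{Step 3: The fixed point $t=0$.} All variable slots are closed. Without its variable slots, $G$ is a forest, because each ghost meets at most one wired slot of $G$. So the edges and wired slots of $G$ are open independently, with probabilities $\pi$ and $w$. By Step 2, the probability $z$ that a variable slot is crossed satisfies $z=f_{G,1}(z)$. Proposition \ref{template} (a) gives $z=0$.

Thus, almost surely, every crossed slot is open and every open slot is realized. By Step 1, both rules induce on each $\Lambda_n$ exactly the identifications in (M). So the two rules agree a.s., and $\nu^-:=\nu_0$ is a random-cluster measure.

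Let $\cL$ be the event that some ray attached to $g_0$ is open. This is an increasing tail event. On $\cL$, some variable slot is crossed. Hence $\nu^-(\cL)=0$, and (B1) holds.

\medskip\noindent\textit{Step 4: The fixed point $t=t_*$.} Set $H:=H_{G,t_*}$. In the copy of $G$ inserted into an open variable slot, call a variable slot \textit{direct} if it is open, ends at the main ghost, and its leaf is joined to the root by open tree edges. These are exactly the open variable slots which connect the terminals when no other variable slot is retained. By \eqref{gain}, their expected number is
\[
H'(0)\geq\Gamma>1.
\]
Successive generations of direct slots therefore form a supercritical Galton--Watson process. If it survives, there is a ray which is open from the initial leaf on and is attached to the initial ghost. In particular, $\nu^+:=\nu_{t_*}$ satisfies $\nu^+(\cL)>0$.

Let $y$ be the probability that a variable slot is realized, given that it is open. We have just seen that $y>0$. A slot is realized if its inserted template connects the terminals through open edges and realized slots. By Step 2 and conditional independence, $y\geq H(y)$. Hence
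\[
\frac1y-1\leq\frac1{H(y)}-1\leq\frac1\Gamma\Bigl(\frac1y-1\Bigr),
\]
which forces $y=1$. So, almost surely, every identification in (M) is also made by the chain rule. Monotonicity in the identifications gives (B2).

\medskip\noindent\textit{Step 5: The case $m\pi\leq1$.} Let $\cG_0$ be a wired slot instead. The construction then gives the wired boundary condition on $T_*$. Let $\nu^+$ be the resulting law of the tree edges, and let $\cL$ be the event that some ray is open. Open wired slots are realized, so (M) gives (B2). Under $\nu^-:=P_\pi$ all clusters are finite, so both rules reduce to ordinary connectivity. This gives (B1).
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{sec:assembly}

Fix a ray of $T$. For $i\geq1$, let $v_i$ be a child of its vertex at level $i$ which is not on the ray. The subtrees $T_i:=T_{v_i}$ are disjoint.

Templates are finite objects. So only countably many templates of the form \eqref{stack} arise as $p$ and $q$ vary. Choose a sequence of boundary conditions on $T_*$ in which the wired condition and each $\sim_G$ occur infinitely often. Put the $i$-th of them on the rays through $v_i$, and let all other rays have trivial classes. This defines $\sim_*$. Each of these relations is closed, and the rays through $v_i$ agree up to level $i$. Hence $\sim_*$ is closed.

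\medskip\noindent\textit{Proof of (i).} Fix $(p,q)$ and a connection rule. By Proposition \ref{bistable}, there is an infinite set $J$ of indices $i$ such that the boundary condition on $T_i$ is bistable. Let $\nu_i^\pm$ and $\cL_i$ be the corresponding measures and events, with $\nu_i^+(\cL_i)=1$. Choose an exhaustion $(\Lambda_n)$ of $E$ such that, for $i\in J$, the part of $\Lambda_n$ in $T_i$ is empty or belongs to the exhaustion in (B2).

Let $A\subset J$. Define $\nu_A$ as the product of $\nu_i^+$ for $i\in A$, of $\nu_i^-$ for $i\in J\setminus A$, and of $P_\pi$ on the remaining edges. Given the configuration off $\Lambda_n$, consider the random-cluster measure on $\Lambda_n$ with only those identifications which the chain rule makes inside the trees $T_i$, $i\in J$. It factorizes at the vertices $v_i$. By (B1) and (B2), it dominates the conditional law of $\nu_A$. It is in turn dominated by $\gamma_{\Lambda_n}$. Hence $\nu_A\preceq\nu_A\gamma_{\Lambda_n}$.

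Let $\mathcal C_A$ be the set of probability measures whose marginal on $T_i$ is $\nu_i^-$ for every $i\in J\setminus A$. It is weakly closed and contains $\nu_A$. We check that it is invariant under $\gamma_{\Lambda_n}$.

Let $i\in J\setminus A$ and let $e$ be an edge of $T_i$. No class of $\sim_*$ joins $T_i$ to its complement. So, for both the chain and the closure rule, the configuration in $T_i$ decides whether the endpoints of $e$ are related when $e$ is closed. The two rules on $T_i$ agree $\nu_i^-$-a.s. They also agree after any change of finitely many edges, since the kernels give positive probability to all such changes. Our connection rule lies between them. Thus the single-edge conditional probabilities in $T_i$ are those of the chain rule on $T_i$. It follows that $\gamma_{\Lambda_n}$ acts on $T_i$ as a kernel of that rule, and so preserves $\nu_i^-$.

Proposition \ref{sub} now gives a random-cluster measure $\phi_A\in\mathcal C_A$ with $\phi_A\succeq\nu_A$. Since $\cL_i$ is increasing,
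\[
\phi_A(\cL_i)=\begin{cases}1&\text{if }i\in A,\\0&\text{if }i\in J\setminus A.\end{cases}
\]
So the measures $\phi_A$ are mutually singular. Identifying $J$ with $\N$ proves (i).

\medskip\noindent\textit{Proof of (ii).} Let $\Lambda_N$ be the set of edges up to level $N$. When these edges are closed, a connection rule can identify among their endpoints only vertices of level $N$. So on $\Lambda_N$ every $\gamma_{\Lambda_N}(\cdot\mid\xi)$ lies between $P_\pi$ and the measure $\phi^1_N$ in which all vertices of level $N$ are identified.

Let $1\leq n<N$. By (R), the marginal of $\phi_N^1$ on $\Lambda_n$ is obtained by joining each vertex of level $n$ to a common ghost. The transmissivity of these new edges is the $(N-n)$-th iterate of $t\mapsto(\pi t)^{\oplus m}$ at $1$. The iterates decrease to the largest fixed point, which is $0$ by assumption. Hence $\gamma_{\Lambda_N}(\cdot\mid\xi)\to P_\pi$ for every $\xi$, and every random-cluster measure equals $P_\pi$. One exists by Proposition \ref{sub}. \qed

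\subsection{Proof of Theorem \ref{pairs}}

We replace the ghosts by a second tree. A template now consists of two finite rooted trees, whose roots are the terminals. Its slots are disjoint ordered pairs of leaves, and all slots are variable. Insertion attaches the two roots at the two leaves of a slot. The three pieces change as follows.
\begin{itemize}
\item In the stem, the main ghost becomes a tree with a single vertex.
\item In the fan, both roots have $m$ children, and the $j$-th children form a slot.
\item In the bypass, the main ghost becomes a tree with a single vertex. The second children of $x$ and $x'$ carry two copies of one tree with $M$ leaves at depth $k$. Corresponding leaves form slots.
\end{itemize}
The formulas for the transmissivities in Section \ref{sec:templates} hold with
\[
\mu:=m\pi^2>1,\qquad b:=M\pi^{2k+2}.
\]
The strengths are again dense in $(0,\infty)$, and a connecting detour again contains an open route with exactly one slot. Sections \ref{sec:fixed} and \ref{sec:lemma} use nothing else about the pieces, so their results remain valid.

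For $G$ of the form \eqref{stack}, let $\cG_0$ consist of the root of $T_*$, the edges to two of its children, and a slot between these children. Define $\cG_n$ by repeated insertion of $G$. Declare two rays equivalent if they are equal or if, for every $n$, they meet the same slot of $\cG_n$. This relation is closed. Each slot has two ends, and the levels of the slots tend to infinity, so the classes have at most two elements. As in Section \ref{sec:assembly}, we place each of these countably many relations in infinitely many of the subtrees $T_i$.

\medskip\noindent\textit{Proof of (i).} Take $G$ from Proposition \ref{template}. Steps 1, 3 and 4 of the proof of Proposition \ref{bistable} apply with these changes. In (M), the two leaves of each open slot are identified. A slot is realized if the chain rule joins its two leaves using only edges below them. When $\Lambda_n$ is closed, the closure rule relates distinct vertices of $\cG_n$ only if they are the leaves of a crossed slot. An open slot is direct if open tree edges join its two leaves to the two different roots. An infinite sequence of nested direct slots then gives two distinct equivalent open rays, and we let $\cL$ be the event that such a pair of rays exists.

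For $t=0$ the tree edges have law $P_\pi$, and no slot is crossed, by (a). For $t=t_*$ every open slot is realized, by (c). So the relation of $G$ is bistable, and the proof of Theorem \ref{main} (i) gives the measures $\phi_A$.

\medskip\noindent\textit{Proof of (ii).} Let $q<1$. Lemma \ref{block} (i), (ii) and Lemma \ref{stacking} do not use the assumption $q>1$. Choose the bypass such that
\[
a<\beta<(2-q)a.
\]
Then $c_1=\beta-a>0$. So for large $N$ the template \eqref{stack} has two properties: $f_{G,1}$ has a fixed point $z_*>0$, and $f_{G,q}(t)\leq\kappa_Nt$ with $\kappa_N<1$. Consider a subtree $T_i$ which carries the relation of $G$. Suppose that $\phi$ is a random-cluster measure for the closure rule.

Let $n<n'$. Given all other edges, the tree edges of $\cG_{n'}$ have the random-cluster law in which some slots are contracted and the others are deleted. By (R) and monotonicity of transmissivities, the induced law on the tree edges of $\cG_n$ is the marginal of a random-cluster measure on $\cG_n$ whose slots have transmissivity at most $\kappa_N^{n'-n}$. Letting $n'\to\infty$, we see that under $\phi$ all these tree edges are independent with density $\pi$.

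Under this product law, the probability that the slot of $\cG_0$ is crossed is the limit of the iterates of $f_{G,1}$ at $1$. It is at least $z_*$. The two leaves of a crossed slot are related by $\Leftrightarrow$, because the two leaves of every slot lie on a pair of equivalent rays. Let $e$ be one of the two tree edges of $\cG_0$. With probability at least $\pi z_*$, the other edge is open and the slot is crossed, so the endpoints of $e$ are related when $e$ is closed. Since $p<\pi$ for $q<1$, the single-edge conditional probabilities give
\[
\phi(e\text{ is open})\leq\pi-(\pi-p)\pi z_*<\pi.
\]
This contradicts the previous paragraph. \qed

\end{document}
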